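\documentclass[oneside,final,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\EP}{$c_0$EP}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\MA}{\mathrm{MA}(\omega_1)}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title{A converse to Sobczyk's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under Martin's Maximum, a Banach space containing $c_0$ satisfies Sobczyk's Theorem in every equivalent norm if and only if its dual ball is weak* $\aleph_0$-monolithic. Under $\MA$, a space $C(K)$ has the $c_0$-extension property if and only if $K$ is $\aleph_0$-monolithic. Both statements fail under $\diamondsuit$.
\end{abstract}

\maketitle

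\section{Introduction}

Our main result (Theorem~\ref{thm:main}) is a converse to Sobczyk's Theorem, proven under Martin's Maximum (MM). Sobczyk \cite{Sobczyk} showed that an isometric copy of $c_0$ in a separable Banach space is always the range of a projection of norm at most $2$. We prove that a Banach space $X$ containing $c_0$ satisfies this conclusion in every equivalent norm if and only if the dual ball $B_{X^*}$ is monolithic in the weak*-topology. Here a compact space is called {\em monolithic\/} (short for $\aleph_0$-monolithic) if its separable subspaces are metrizable. Nothing changes if $2$ is replaced with a larger constant.

A Banach space has the {\em Sobczyk property\/} if all its isomorphic copies of $c_0$ are complemented. It has the {\em $c_0$-extension property\/} (\EP) if every $c_0$-valued operator defined on a closed subspace extends to the whole space \cite{CT1}. Much work has gone into finding nonseparable spaces with these properties. Veech's proof \cite{Veech} of Sobczyk's Theorem applies to weakly compactly generated spaces. Molt\'o \cite{Molto} obtained the Sobczyk property from a topological condition on the dual ball, and Correa \cite{Correa} showed that every space with monolithic dual ball has the \EP. Correa and Tausk \cite{CT2} proved that $C(K)$ has the Sobczyk property for every compact line $K$, monolithic or not. Our theorem shows where this search must end. Under MM, the spaces with monolithic dual ball form the largest class of spaces with the Sobczyk property that contains $c_0$ and is stable under isomorphisms and countable $c_0$-sums (Corollary~\ref{thm:largest}).

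As far as we know, the necessity of monolithicity for the \EP\ had been established only for special classes of spaces; see \cite{Correa,CT2}. In particular, by \cite[Theorem~2.2]{CT2}, if $K$ is a compact line then $C(K)$ has the \EP\ exactly when $K$ is monolithic. We prove that under Martin's Axiom $\MA$ this equivalence holds for {\em every\/} compact space (Theorem~\ref{thm:CK}). Under MM we obtain the corresponding equivalence for Asplund spaces and for spaces with Corson's property (C) (Theorem~\ref{thm:classes}). These two results involve neither renormings nor bounds on the extensions.

Some additional axiom is needed. Assuming Jensen's principle $\diamondsuit$, we construct a separable nonmetrizable compact space $K$ such that $C(K)$ has the \EP, with constant $2$, in every equivalent norm (Theorem~\ref{thm:diamond}). So the statement ``if $C(K)$ has the \EP\ then $K$ is monolithic'' is independent of ZFC. The statement of the main theorem is independent as well, granted the consistency of MM, which follows from that of a supercompact cardinal \cite{FMS}.

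Beyond $\MA$, we use MM only through Todorcevic's quotient theorem \cite{Todorcevic}. The two partial orders of Section~\ref{sec:lemmas} are modelled on those of Szentmikl\'ossy \cite{Sz} and of \cite{Todorcevic}, where uncountable biorthogonal systems are obtained in all nonseparable $C(K)$ spaces under $\MA$. The use of cluster sets of sequences of functionals as obstructions to splitting is familiar from the work of Avil\'es, Marciszewski and Plebanek \cite{AMP}. The $\diamondsuit$ construction follows the pattern of Ostaszewski's \cite{Ost}. It adjoins sums of disjointly supported functions, as Koszmider does in \cite{Koszmider}, and it preserves null sequences of measures, as Drygier and Plebanek do in \cite{DP}.

Section~\ref{sec:main} contains the statements and reduces the positive results to Lemmas~\ref{thm:system} and~\ref{thm:onto}. These are proven in Section~\ref{sec:lemmas}. The counterexample occupies Section~\ref{sec:diamond}.

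\section{Sobczyk's Theorem and monolithic dual balls}\label{sec:main}

We first set down some conventions. Banach spaces are real, their subspaces are closed, operators are linear and bounded, and compact spaces are Hausdorff. Unless the norm is mentioned, dual spaces carry the weak*-topology. An operator $X\to\ell_\infty$ is identified with the bounded sequence of its coordinate functionals. We say that $X$ has the {\em $2$-\EP\/} if every $c_0$-valued operator $T$ on a subspace of $X$ has a $c_0$-valued extension to $X$ of norm at most $2\Vert T\Vert$. The \EP\ passes to subspaces and quotients, and it implies the Sobczyk property.

We use the following consequences of $\MA$; see \cite{Fremlin} and, for (M3), \cite[Theorem~II.2.15]{Kunen}.
\begin{itemize}
\item[(M1)] Every uncountable subset of a ccc partial order has an uncountable centered subset.
\item[(M2)] Every ccc compact space of weight $\aleph_1$ is separable.
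\item[(M3)] Let $\mathcal A$ and $\mathcal C$ be families of at most $\aleph_1$ subsets of $\omega$, such that no member of $\mathcal C$ is almost covered by finitely many members of $\mathcal A$. Then some $N\subset\omega$ meets each member of $\mathcal A$ in a finite set and each member of $\mathcal C$ in an infinite set.
\end{itemize}
Martin's Maximum implies $\MA$. By \cite{Todorcevic}, it also implies:
\begin{itemize}
\item[(T)] Every Banach space of density $\aleph_1$ has a quotient with a Schauder basis of length $\omega_1$.
\end{itemize}

The first lemma is known \cite{Correa}; its proof is Veech's argument.

\begin{lem}\label{thm:veech}
The ball $B_{X^*}$ is monolithic if and only if every operator from $X$ to $\ell_\infty$ has separable range. In this case $X$ has the $2$-\EP.
\end{lem}
\begin{proof}
Let $S:X\to\ell_\infty$ be given by a sequence $(g_n)$ in $B_{X^*}$ and let $\Phi$ be the closure of this sequence. The functions $x\vert_\Phi$, $x\in X$, separate the points of $\Phi$, and $\Vert Sx\Vert=\Vert x\vert_\Phi\Vert_\infty$. Hence $S$ has separable range if and only if $\Phi$ is metrizable.

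Now let $B_{X^*}$ be monolithic and let $T:Y\to c_0$ have norm one, with $Y$ a subspace of $X$. Let $g_n\in B_{X^*}$ extend the $n$-th coordinate of $T$ and fix a compatible metric $d$ on $\Phi$. All cluster points of $(g_n)$ lie in $Y^\perp$, so there are $h_n\in\Phi\cap Y^\perp$ with $d(g_n,h_n)\to0$. Then $(g_n-h_n)$ is weak*-null and defines the required extension.
\end{proof}

It follows that the class $\mathcal M$ of spaces with monolithic dual ball contains the separable spaces and is stable under isomorphisms, quotients and countable $c_0$-sums. Here is the main result.

\begin{teo}\label{thm:main}
Assume {\rm MM}. For every Banach space $X$, the following are equivalent:
\begin{itemize}
\item[(a)] $B_{X^*}$ is monolithic;
\item[(b)] every space isomorphic to $X\oplus c_0$ has the $2$-\EP;
\item[(c)] there is $\lambda<\infty$ such that, in every space isomorphic to $X\oplus c_0$, each isometric copy of $c_0$ is the range of a projection of norm at most $\lambda$;
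\item[(d)] the $c_0$-sum of any sequence of spaces isomorphic to $X\oplus c_0$ has the Sobczyk property.
\end{itemize}
If $X$ contains an isomorphic copy of $c_0$, then $X\oplus c_0$ may be replaced with $X$ in {\rm(b)}, {\rm(c)} and {\rm(d)}.
\end{teo}

\begin{cor}\label{thm:largest}
Assume {\rm MM}. Let $\mathcal S$ be a class of Banach spaces that contains $c_0$ and is stable under isomorphisms and countable $c_0$-sums. Then all members of $\mathcal S$ have the Sobczyk property if and only if $\mathcal S\subset\mathcal M$.\qed
\end{cor}

Two lemmas go into the proof of Theorem~\ref{thm:main}. The first one needs no additional axioms.

\begin{lem}\label{thm:renorm}
Let $(g_n)$ be a bounded sequence in $X^*$ and let $(x_\alpha)_{\alpha<\omega_1}$ be a bounded family in $X$. Suppose that, for all $\alpha<\omega_1$ and all finite $F\subset\omega_1$,
\begin{equation}\label{eq:limsup}
\limsup_ng_n(x_\alpha)\ge1\quad\text{and}\quad
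\limsup_n\Big\vert g_n\Big(\sum_{\beta\in F}x_\beta\Big)\Big\vert\le1.
\end{equation}
Then for each $\lambda$ there is an equivalent norm on $X\oplus c_0$ that agrees with the usual norm on $\{0\}\oplus c_0$ and for which every projection onto $\{0\}\oplus c_0$ has norm greater than $\lambda$.
\end{lem}
\begin{proof}
Let $G:X\to\ell_\infty$ be the operator given by $(g_n)$. Put $M=\sup_\alpha\Vert x_\alpha\Vert$, fix an integer $k>2(1+\lambda)$, and define
\[\Vert(x,c)\Vert=\max\Big\{\frac{\Vert x\Vert}{kM},\ \Vert Gx+c\Vert_\infty\Big\}.\]
This is an equivalent norm and $\Vert(0,c)\Vert=\Vert c\Vert_\infty$. A projection onto $\{0\}\oplus c_0$ has the form $(x,c)\mapsto(0,Tx+c)$, for some operator $T:X\to c_0$. Suppose that its norm is at most $\lambda$. Then
\[\Vert(G-T)x\Vert_\infty\le\Vert Gx+c\Vert_\infty+\Vert Tx+c\Vert_\infty\le(1+\lambda)\Vert(x,c)\Vert.\]
Taking the infimum over $c\in c_0$, we get
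\begin{equation}\label{eq:GT}
\Vert(G-T)x\Vert_\infty\le(1+\lambda)\max\Big\{\frac{\Vert x\Vert}{kM},\ \limsup_n\vert g_n(x)\vert\Big\}.
\end{equation}
For each $\alpha$ we have $Tx_\alpha\in c_0$, so by \eqref{eq:limsup} some coordinate of $(G-T)x_\alpha$ exceeds $\frac12$. There are only countably many coordinates, so one of them serves for all $\alpha$ in a set $F$ with $k$ elements. For $x=\sum_{\alpha\in F}x_\alpha$, the left side of \eqref{eq:GT} exceeds $k/2$ and the right side is at most $1+\lambda$. This contradicts the choice of $k$.
\end{proof}

Let $E$ be a Banach space and let $(x_\alpha,f_\alpha)_{\alpha<\omega_1}$ be a biorthogonal system in $E\times E^*$, with both families bounded. We call the system {\em attainable\/} if, for every nonempty $A\subset\omega_1$, the closure of $\{f_\alpha:\alpha\in A\}$ is the set of cluster points of some bounded sequence in $E^*$. The proof of the next lemma is postponed to Section~\ref{sec:lemmas}.

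\begin{lem}\label{thm:system}
Assume {\rm MM}. If $B_{X^*}$ is not monolithic, then some subspace of $X$ of density $\aleph_1$ has an attainable system.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{thm:veech} and the stability properties of $\mathcal M$, (a) implies (b) and (d). Clearly (b) implies (c).

Suppose that (a) fails. Let $(x_\alpha,f_\alpha)$ be an attainable system in a subspace $E$ of $X$. Take a bounded sequence $(g_n)$ in $E^*$ whose set of cluster points is the closure of $\{f_\alpha:\alpha<\omega_1\}$. Then $\limsup_ng_n(x_\alpha)\ge f_\alpha(x_\alpha)=1$, and
\[\limsup_n\vert g_n(x)\vert=\sup_\alpha\vert f_\alpha(x)\vert,\quad x\in E.\]
So \eqref{eq:limsup} holds, and it still holds after the $g_n$ are extended to $X$ with the same norms. By Lemma~\ref{thm:renorm}, for each $k\ge1$ there is a space $Z_k$ isomorphic to $X\oplus c_0$ with a subspace $Y_k$ isometric to $c_0$ onto which no projection has norm at most $k$. Thus (c) fails. The $c_0$-sum of the $Y_k$ is a copy of $c_0$ in the $c_0$-sum of the $Z_k$. A projection onto it would give uniformly bounded projections of $Z_k$ onto $Y_k$, so (d) fails too.

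Finally, let $X$ contain a copy of $c_0$. This copy is isometric for some equivalent norm on $X$. Hence each of the conditions (a)--(d), whether stated for $X$ or for $X\oplus c_0$, implies that it is complemented. In that case $X$ is isomorphic to $X\oplus c_0$.
\end{proof}

\begin{rem}
For the double arrow space $\DA=[0,1]\times\{0,1\}$, Lemma~\ref{thm:renorm} applies in ZFC. As in \cite[Lemma~2.1]{CT2}, take intervals $[a_n,b_n)\subset[0,1]$ whose lengths tend to zero and which cover each $t\in[0,1)$ infinitely often. Let $g_n=\delta_{(a_n,0)}-\delta_{(b_n,0)}$ and let $x_t$ be the characteristic function of $\{p\in\DA:p\le(t,0)\}$. Then $g_n(x_t)$ is $1$ for $t\in[a_n,b_n)$ and $0$ otherwise, which gives \eqref{eq:limsup}. Every renorming of $C(\DA)$ has the Sobczyk property by \cite{CT2}, yet some $c_0$-sum of such renormings does not.
\end{rem}

For large classes of spaces, the \EP\ alone forces the dual ball to be monolithic. We use the following criterion.

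\begin{lem}\label{thm:criterion}
Let $(x_\alpha,f_\alpha)$ be an attainable system in $E$. Suppose that there is an uncountable $A\subset\omega_1$ such that every functional in the weak*-closed span of $\{f_\alpha:\alpha\in A\}$ vanishes at all but countably many $x_\alpha$. Then $E$ does not have the \EP.
\end{lem}
\begin{proof}
Put $Y=\bigcap_{\alpha\in A}\ker f_\alpha$, so that the span in question is $Y^\perp$. Take a bounded sequence $(g_n)$ whose set of cluster points is the closure of $\{f_\alpha:\alpha\in A\}$. Then $(g_n\vert_Y)$ defines an operator from $Y$ to $c_0$. If this operator extends to $E$, there are $h_n\in Y^\perp$ such that $(g_n-h_n)$ is weak*-null. Choose $\alpha\in A$ with $h_n(x_\alpha)=0$ for all $n$. Then $g_n(x_\alpha)\to0$. This is impossible, because $f_\alpha$ is a cluster point of $(g_n)$ and $f_\alpha(x_\alpha)=1$.
\end{proof}

A Banach space $X$ has {\em property\/} (C) if every family of closed convex subsets of $X$ with empty intersection has a countable subfamily with empty intersection. By Pol's theorem \cite{Pol}, this holds if and only if every point in the closure of a set $\Phi\subset B_{X^*}$ lies in the weak*-closed convex hull of a countable subset of $\Phi$. In particular, it holds when $B_{X^*}$ has countable tightness.

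\begin{teo}\label{thm:classes}
Assume {\rm MM}. Let $X$ be an Asplund space or a space with property {\rm(C)}. Then $X$ has the \EP\ if and only if $B_{X^*}$ is monolithic.
\end{teo}
\begin{proof}
Suppose that $B_{X^*}$ is not monolithic, and take $E$ and $(x_\alpha,f_\alpha)$ from Lemma~\ref{thm:system}. It suffices to verify the hypothesis of Lemma~\ref{thm:criterion}.

If $X$ has property (C), so does $E$. Let $D$ be the linear space of those $\psi\in E^*$ that vanish at all but countably many $x_\alpha$. By Pol's theorem $D\cap B_{E^*}$ is weak*-closed, and then so is $D$, by the Banach--Dieudonn\'e Theorem. As $D$ contains every $f_\alpha$, we can take $A=\omega_1$.

If $X$ is Asplund, then $E^*$ has a norm-dense subset $\Psi$ of cardinality $\aleph_1$. There are at most $\aleph_1$ sets of the form
\[B(\psi,m)=\big\{\alpha:\vert\psi(x_\alpha)\vert>1/m\big\},\quad\psi\in\Psi,\ m\ge1.\]
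By a recursion of length $\omega_1$, choose an uncountable $A\subset\omega_1$ whose complement meets every uncountable $B(\psi,m)$. Let $h$ lie in the weak*-closed span of $\{f_\alpha:\alpha\in A\}$, so that $h(x_\alpha)=0$ for $\alpha\notin A$. Suppose that $\vert h(x_\alpha)\vert>2/m$ for uncountably many $\alpha$. Pick $\psi\in\Psi$ with $\vert(h-\psi)(x_\alpha)\vert<1/m$ for all $\alpha$. Then $B(\psi,m)$ is uncountable and contained in $A$, a contradiction.
\end{proof}

For spaces of continuous functions, Martin's Axiom is enough. The role of Lemma~\ref{thm:system} is taken by the next lemma, also proven in Section~\ref{sec:lemmas}.

\begin{lem}\label{thm:onto}
Assume $\MA$. If $K$ is a separable compact space of weight $\aleph_1$, then some subspace $E$ of $C(K)$ has an attainable system $(x_\alpha,f_\alpha)$ such that $x\mapsto\big(f_\alpha(x)\big)_{\alpha<\omega_1}$ maps $E$ onto $c_0(\omega_1)$.
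\end{lem}

\begin{teo}\label{thm:CK}
Assume $\MA$. For every compact space $K$, the following are equivalent:
\begin{itemize}
\item[(a)] $K$ is monolithic;
\item[(b)] the dual ball of $C(K)$ is monolithic;
\item[(c)] every quotient of $C(K)$ has the Sobczyk property;
\item[(d)] $C(K)$ has the \EP.
\end{itemize}
\end{teo}
\begin{proof}
The implication from (a) to (b) is known (see \cite{Correa}), and we recall the argument. Continuous images of monolithic compacta are monolithic, and every nonmetrizable compactum has a continuous image of weight $\aleph_1$. So, by (M2), ccc monolithic compacta are metrizable. Under (a), each Radon measure on $K$ therefore has separable support, and the supports of countably many measures lie in one closed metrizable set $F$. Thus every operator from $C(K)$ to $\ell_\infty$ factors through some separable space $C(F)$, which gives (b).

By Lemma~\ref{thm:veech}, (b) implies (c). Assume (c), with $K$ infinite. Then $C(K)$ contains a complemented copy of $c_0$, so it is isomorphic to $C(K)\oplus c_0$. Let $T:Y\to c_0$ be an operator on a subspace of $C(K)$, and let $Z$ be the quotient of $C(K)\oplus c_0$ by $\{(y,-Ty):y\in Y\}$. The map $c\mapsto[(0,c)]$ embeds $c_0$ in $Z$, so it has a left inverse $P$. Then $x\mapsto P[(x,0)]$ extends $T$. This proves (d).

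Finally, suppose that (a) fails. Let $K_0$ be a closed separable nonmetrizable subset of $K$, and let $K_1$ be a continuous image of $K_0$ of weight $\aleph_1$. Apply Lemma~\ref{thm:onto} to $K_1$, and let $H:E\to c_0(\omega_1)$ be the resulting surjection. The weak*-closed span of the $f_\alpha$ is
\[(\ker H)^\perp=H^*\big[\ell_1(\omega_1)\big],\]
and each of its elements vanishes at all but countably many $x_\alpha$. By Lemma~\ref{thm:criterion}, $E$ does not have the \EP. Since $E$ is a subspace of the quotient $C(K_0)$ of $C(K)$, (d) fails.
\end{proof}

The last theorem, proven in Section~\ref{sec:diamond}, shows that the additional axioms cannot be dispensed with.

\begin{teo}\label{thm:diamond}
Assume $\diamondsuit$. There is a separable nonmetrizable compact space $K$ with the following property. If a Banach space $Z$ is the closed linear span of the ranges of countably many operators from $C(K)$ to $Z$, then $Z$ has the $2$-\EP.
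\end{teo}

The class of such spaces $Z$ contains $C(K)$ and $c_0$, and it is stable under isomorphisms and countable $c_0$-sums. Neither $K$ nor the dual ball of $C(K)$ is monolithic. Hence the conclusions of Theorem~\ref{thm:main}, Corollary~\ref{thm:largest} and Theorem~\ref{thm:CK} are all false under $\diamondsuit$.

\begin{rem}
We do not know whether Theorem~\ref{thm:classes} holds for all Banach spaces. For general spaces, our proof of Theorem~\ref{thm:main} needs one bound that is valid for all equivalent norms.
\end{rem}

\section{Proof of the main lemmas}\label{sec:lemmas}

Here we prove Lemmas~\ref{thm:system} and~\ref{thm:onto}. Attainability will come from the following observation.

\begin{lem}\label{thm:cluster}
Assume $\MA$. If $W$ is a subspace of $\ell_\infty$ of density at most $\aleph_1$, then every nonempty weak*-compact set $\Phi\subset W^*$ is the set of cluster points of a bounded sequence in $W^*$.
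\end{lem}
\begin{proof}
We may assume that $\Phi\subset B_{W^*}$. The coordinate functionals norm $W$, so their absolutely convex hull is dense in $B_{W^*}$ and this ball is separable. Let $(d_m)$ list a countable dense subset, each element appearing infinitely often. Fix a base of $B_{W^*}$ of cardinality at most $\aleph_1$. For $U$ in the base, put the set $\{m:d_m\in U\}$ in $\mathcal A$ if $\overline U\cap\Phi=\emptyset$, and in $\mathcal C$ if $U\cap\Phi\ne\emptyset$.

If $U$ meets $\Phi$ and $\overline{U_1},\ldots,\overline{U_k}$ do not, then $U\setminus\bigcup_i\overline{U_i}$ is a nonempty open set. Hence (M3) applies. For the resulting set $N$, the set of cluster points of $(d_m)_{m\in N}$ is exactly $\Phi$.
\end{proof}

For Lemma~\ref{thm:system} we must find vectors biorthogonal to functionals that are given in advance.

\begin{lem}\label{thm:biorth}
Assume $\MA$. Let $(f_\alpha)_{\alpha<\omega_1}$ be a bounded family of nonzero functionals on a Banach space $E$ such that $\big(f_\alpha(x)\big)_\alpha\in c_0(\omega_1)$ for all $x\in E$. Then there are an uncountable set $\Gamma\subset\omega_1$ and a bounded family $(x_\alpha)_{\alpha\in\Gamma}$ in $E$ biorthogonal to $(f_\alpha)_{\alpha\in\Gamma}$.
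\end{lem}
\begin{proof}
Choose $y_\alpha\in E$ with $f_\alpha(y_\alpha)=1$. Only countably many $f_\beta$ are nonzero at a given vector. So there is an uncountable $\Gamma_0\subset\omega_1$ on which $(y_\alpha)$ is bounded and such that $f_\beta(y_\alpha)=0$ whenever $\alpha<\beta$ are in $\Gamma_0$. Let $\mathbb P$ consist of the finite sets $p\subset\Gamma_0$ such that
\begin{equation}\label{eq:half}
\sum_{\beta\in p\setminus\{\alpha\}}\vert f_\beta(y_\alpha)\vert<\tfrac12,\quad\text{for all $\alpha\in p$},
\end{equation}
ordered by reverse inclusion.

We claim that $\mathbb P$ is ccc. Let $p_\xi$, $\xi<\omega_1$, be distinct conditions. After thinning out, we may assume that $p_\xi=r\cup t_\xi$, where the $t_\xi$ have a common size $n\ge1$ and $r<t_\xi<t_\zeta$ for $\xi<\zeta$. We may also assume that all the sums in \eqref{eq:half} are less than $\frac12-\eta$, for a fixed $\eta>0$. Only finitely many $\beta$ satisfy $\vert f_\beta(y_\alpha)\vert\ge\eta/n$ for some $\alpha\in t_\omega$. Choose $\xi<\omega$ such that $t_\xi$ contains none of them. On passing to $p_\xi\cup p_\omega$, the sum in \eqref{eq:half} does not change for $\alpha\in p_\xi$, and it grows by less than $\eta$ for $\alpha\in t_\omega$. Thus $p_\xi\cup p_\omega\in\mathbb P$, which proves the claim.

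Applying (M1) to the singletons, we obtain an uncountable $\Gamma\subset\Gamma_0$ all of whose finite subsets are in $\mathbb P$. Define $U:\ell_1(\Gamma)\to E$ and $V:\ell_1(\Gamma)\to\ell_1(\Gamma)$ by
\[Ue_\alpha=y_\alpha,\qquad Ve_\alpha=\big(f_\beta(y_\alpha)\big)_{\beta\in\Gamma}.\]
By \eqref{eq:half}, $V$ is within distance $\frac12$ of the identity, so it is invertible. Moreover, $f_\beta(Ua)=(Va)_\beta$ for all $a\in\ell_1(\Gamma)$. The vectors $x_\alpha=UV^{-1}e_\alpha$ are as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{thm:system}]
By Lemma~\ref{thm:veech}, there are a subspace $E$ of $X$ of density $\aleph_1$ and an operator $S:E\to\ell_\infty$ with nonseparable range. The closure $W$ of this range has density $\aleph_1$. By (T), it has a quotient with a basis of length $\omega_1$. Normalize the coefficient functionals of this basis and compose them with the quotient map. We obtain a bounded family of nonzero functionals $\varphi_\alpha\in W^*$. Since the basis spans a dense subspace of the quotient, $\big(\varphi_\alpha(w)\big)_\alpha\in c_0(\omega_1)$ for every $w\in W$.

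Regard $S$ as an operator into $W$. It has dense range, so the functionals $f_\alpha=S^*\varphi_\alpha$ are nonzero. Lemma~\ref{thm:biorth} gives a bounded biorthogonal system $(x_\alpha,f_\alpha)_{\alpha\in\Gamma}$. For nonempty $A\subset\Gamma$, Lemma~\ref{thm:cluster} gives a bounded sequence $(d_n)$ in $W^*$ whose set of cluster points is the closure of $\{\varphi_\alpha:\alpha\in A\}$. By compactness and the weak*-continuity of $S^*$, the set of cluster points of $(S^*d_n)$ is the closure of $\{f_\alpha:\alpha\in A\}$. Reindexing $\Gamma$ by $\omega_1$, we have an attainable system.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{thm:onto}]
It is enough to find a subspace $E$ of $C(K)$ and a surjective operator $H:E\to c_0(\Gamma)$, with $\vert\Gamma\vert=\aleph_1$. Indeed, let the $f_\alpha$ be the coordinates of $H$ and let the $x_\alpha$ be bounded preimages of the unit vectors. Since $K$ is separable, $E$ is isometric to a subspace of $\ell_\infty$, and the system is attainable by Lemma~\ref{thm:cluster}.

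Suppose first that $K$ has a discrete subspace $\Gamma$ of cardinality $\aleph_1$. Then $\overline\Gamma\setminus\Gamma$ is closed. Let $E$ consist of the functions vanishing on it. By Tietze's Theorem, restriction to $\Gamma$ maps $E$ onto $c_0(\Gamma)$.

Now suppose that every discrete subspace of $K$ is countable. Then $K$ has no uncountable free sequence, so $K$ and all its finite powers have countable tightness; see \cite{Juhasz} for these theorems of Arhangel'ski\u\i\ and Malykhin. Write $C(K)$ as the union of an increasing family $(X_\alpha)_{\alpha<\omega_1}$ of separable subspaces. Since $K$ is not metrizable, there are points $a_\alpha\ne b_\alpha$ that are not separated by $X_\alpha$. Put $f_\alpha=\delta_{a_\alpha}-\delta_{b_\alpha}$. For each $x\in C(K)$, we have $f_\alpha(x)=0$ for all large $\alpha$.

Let $\mathbb Q$ be the set of pairs $(p,F)$, with $p\subset\omega_1$ and $F\subset C(K)$ finite. Declare $(q,G)\le(p,F)$ if $q\supset p$, $G\supset F$, and
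\[\vert f_\alpha(x)\vert<1,\quad\text{for all $\alpha\in q\setminus p$ and $x\in F$}.\]
To see that $\mathbb Q$ is ccc, take conditions $(p_\xi,F_\xi)$, $\xi<\omega_1$. Conditions with the same first coordinate are compatible. So we may assume that $p_\xi=r\cup t_\xi$, where the $t_\xi$ have a common size $n\ge1$ and $r<t_\xi<t_\zeta$ for $\xi<\zeta$. Thinning out again, we may assume that $f_\alpha$ vanishes on $F_\xi$ whenever $\xi<\zeta$ and $\alpha\in t_\zeta$. Consider the points
\[u_\xi=\big((a_\alpha,b_\alpha)\big)_{\alpha\in t_\xi}\in(K^2)^n,\]
and let $u$ be a point each of whose neighborhoods contains $u_\xi$ for uncountably many $\xi$. No function in $C(K)$ separates the two entries of a coordinate of $u$, so every coordinate of $u$ is on the diagonal of $K^2$. By countable tightness, $u$ is in the closure of $\{u_\xi:\xi<\zeta\}$ for some $\zeta<\omega_1$. Hence there is $\xi<\zeta$ with $\vert f_\alpha(x)\vert<1$ for all $\alpha\in t_\xi$ and $x\in F_\zeta$. Then $(p_\xi\cup p_\zeta,F_\xi\cup F_\zeta)$ extends both $(p_\xi,F_\xi)$ and $(p_\zeta,F_\zeta)$.

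Fix a dense subset $D$ of $C(K)$ of cardinality $\aleph_1$ that is closed under rational multiples. For $x\in D$ and $\beta<\omega_1$, the conditions $(p,F)$ with $x\in F$ and $p\not\subset\beta$ are dense in $\mathbb Q$. By $\MA$, some filter meets all these dense sets. Let $\Gamma$ be the union of its first coordinates. Then $\Gamma$ is uncountable, and for each $x\in D$ only finitely many $\alpha\in\Gamma$ satisfy $\vert f_\alpha(x)\vert\ge1$. It follows that
\[Hx=\big(f_\alpha(x)\big)_{\alpha\in\Gamma}\]
defines an operator from $C(K)$ to $c_0(\Gamma)$. In particular, each pair $\{a_\alpha,b_\alpha\}$ occurs for only finitely many $\alpha\in\Gamma$. Shrink $\Gamma$ so that these pairs are distinct and form a $\Delta$-system. Interchanging $a_\alpha$ and $b_\alpha$ where necessary, we may assume that the points $a_\alpha$, $\alpha\in\Gamma$, are distinct from one another and from all the $b_\beta$, $\beta\in\Gamma$.

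It remains to show that $H$ is onto. Let $t\in c_0(\Gamma)$ have finite support $F$ and norm at most one, and let $N\ge1$. We choose $v_1,\ldots,v_N$ in the unit ball of $C(K)$ recursively. At step $l$, the set
\[F_l=\big\{\beta\in\Gamma\setminus F:\text{$\vert f_\beta(v_j)\vert>1/N$ for some $j<l$}\big\}\]
is finite. Take $v_l$ with $v_l(a_\alpha)=t_\alpha$ and $v_l(b_\alpha)=0$ for $\alpha\in F$, and with $v_l(a_\beta)=v_l(b_\beta)=0$ for $\beta\in F_l$. Put $v=\frac1N\sum_lv_l$. Then $Hv$ agrees with $t$ on $F$. For $\beta\in\Gamma\setminus F$, at most one $l$ satisfies $\vert f_\beta(v_l)\vert>1/N$, so $\vert f_\beta(v)\vert\le3/N$. Thus the closure of the image under $H$ of the unit ball contains the unit ball of $c_0(\Gamma)$, and $H$ is onto.
\end{proof}

\section{A counterexample under $\diamondsuit$}\label{sec:diamond}

This section is devoted to Theorem~\ref{thm:diamond}. We build $K$ in $\omega_1$ steps. At each step, $\diamondsuit$ predicts countably many extension problems, we solve them by Veech's method, and we keep the resulting sequences of measures weak*-null at all later steps. The next lemma allows us to go on adjoining functions without spoiling these sequences.

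\begin{lem}\label{thm:slow}
Let $L$ be a locally compact Hausdorff space, let $T:C_0(L)\to c_0$ be an operator, and let $V\subset L$ be an open set containing an arc. Given $m\ge1$ and $\varepsilon>0$, there is a continuous surjection $z:L\to[0,1]$ with compact support contained in $V$ such that $\Vert T(z^i)\Vert\le\varepsilon$ for $i=1,\ldots,m$.
\end{lem}
\begin{proof}
We may assume that $T$ is given by measures $(\mu_n)_{n\ge1}$ of norm at most one. Choose a point $p$ of the arc that is not an atom of any $\mu_n$, and another point $q$ of the arc. Fix an integer $N\ge2m/\varepsilon$. For $1\le i\le m$ and $1\le l\le N$, put
\[\varphi_{il}(t)=\Big(\frac{l-1+t}N\Big)^i-\Big(\frac{l-1}N\Big)^i,\quad t\in[0,1].\]
Then $\varphi_{il}(0)=0$ and $0\le\varphi_{il}\le\min\{1,\varepsilon/2\}$.

We choose recursively compactly supported continuous functions $u_l:L\to[0,1]$, for $l=1,\ldots,N$, and integers $0=n_0<n_1<\cdots<n_N$ such that:
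\begin{itemize}
\item[(i)] $u_l=1$ near $p$, $\supp u_l\subset V\setminus\{q\}$, and $u_{l-1}=1$ on $\supp u_l$ if $l>1$;
\item[(ii)] $\vert\mu_n\vert(\supp u_l)\le\varepsilon/(2N)$ for $n\le n_{l-1}$;
\item[(iii)] $\big\vert\int\varphi_{il}\circ u_l\,\dd\mu_n\big\vert\le\varepsilon/(2N)$ for $n>n_l$ and $i\le m$.
\end{itemize}
Condition (ii) can be met because $p$ is not an atom. Once $u_l$ is chosen, (iii) holds for large $n_l$, because $T$ takes values in $c_0$.

Put $z=\frac1N\sum_lu_l$. Since $z(p)=1$ and $z(q)=0$, the function $z$ maps the arc onto $[0,1]$. By (i), at each point the values $u_1,\ldots,u_N$ have the form $1,\ldots,1,t,0,\ldots,0$. Therefore
\[z^i=\sum_{l=1}^N\varphi_{il}\circ u_l.\]
Given $n$, at most one $l$ satisfies $n_{l-1}<n\le n_l$. The corresponding term contributes at most $\varepsilon/2$ to $\big\vert\int z^i\,\dd\mu_n\big\vert$. By (ii) and (iii), each of the others contributes at most $\varepsilon/(2N)$.
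\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
We begin with the underlying sets and the bookkeeping. Let $I_\alpha=\{\alpha\}\times(0,1]$, with its usual topology. For $1\le\delta\le\omega_1$, put
\[L_\delta=\bigcup_{\alpha<\delta}I_\alpha,\qquad K_\delta=L_\delta\cup\{\infty\},\qquad K=K_{\omega_1}.\]
Let $\mathfrak M$ be the $\ell_1$-sum of $\R\delta_\infty$ and the spaces of finite signed Borel measures on the $I_\alpha$, $\alpha<\omega_1$. Each element of $\mathfrak M$ is a measure that lives on $K_\delta$ for some $\delta<\omega_1$. Let $\mathfrak N=\mathfrak M^\omega$, and write $h(k)$ for the $k$-th component of $h\in\mathfrak N$.

Since $\diamondsuit$ implies the continuum hypothesis, we can enumerate $\mathfrak N$ without repetitions as $\{m_\zeta:\zeta<\omega_1\}$, and the sequences in $\mathfrak N$ as $(g^\xi_n)_n$, $\xi<\omega_1$. Fix a $\diamondsuit$-sequence $(S_\delta)_{\delta<\omega_1}$. Thus $S_\delta\subset\delta$ and, for every $S\subset\omega_1$, the set $\{\delta:S\cap\delta=S_\delta\}$ is stationary. Put $F_\delta=\{m_\zeta:\zeta\in S_\delta\}$.

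By recursion on $\delta\ge1$, we shall define locally compact Hausdorff topologies on the sets $L_\delta$, second countable for $\delta<\omega_1$, such that:
\begin{itemize}
\item[(1)] $L_\alpha$ is a dense open subspace of $L_\delta$ for $1\le\alpha<\delta$, and each $I_\alpha$, $\alpha<\delta$, is a subspace of $L_\delta$.
\end{itemize}
We regard $K_\delta$ as the one-point compactification of $L_\delta$. For $\alpha<\delta$, we identify $C(K_\alpha)$ with the space of functions in $C(K_\delta)$ that are constant outside $L_\alpha$. By (1), each $I_\alpha$ is a Borel set and each compact subset of $L_\delta$ meets only countably many of them. Hence $C(K_\delta)^*$ is the space of those elements of $\mathfrak M$ that live on $K_\delta$. We shall also define countable families $\mathcal S_\delta$, $\delta<\omega_1$, of sequences of measures living on $K_\delta$, such that:
\begin{itemize}
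\item[(2)] if $\alpha\le\delta$, then every sequence in $\mathcal S_\alpha$ is weak*-null in $C(K_\delta)^*$.
\end{itemize}
Such sequences are bounded, by the Uniform Boundedness Principle.

Start with $L_1=I_0$. At a limit ordinal $\delta\le\omega_1$, declare a subset of $L_\delta$ open if its trace on each $L_\alpha$, $\alpha<\delta$, is open. Every compact subset of $L_\delta$ then lies in some earlier $L_\alpha$. So $\bigcup_{\alpha<\delta}C(K_\alpha)$ is dense in $C(K_\delta)$, and the sequences chosen earlier remain weak*-null.

Suppose that $L_\delta$ has been topologized, with $\delta<\omega_1$. To define $\mathcal S_\delta$, consider each $\xi<\delta$ for which there is a sequence $(h_n)$ in $F_\delta$ such that
\begin{equation}\label{eq:task}
\begin{gathered}
\text{for every $k$, the measures $g^\xi_n(k)-h_n(k)$ live on $K_\delta$}\\
\text{and tend to zero in $C(K_\delta)^*$ as $n\to\infty$.}
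\end{gathered}
\end{equation}
Fix one such sequence $(h_n)$ for each of these $\xi$. Let $\mathcal S_\delta$ consist of all the resulting sequences $\big(g^\xi_n(k)-h_n(k)\big)_n$.

We now topologize $L_{\delta+1}$. Let $T_1,T_2,\ldots$ be operators from $C_0(L_\delta)$ to $c_0$ that include all those given by the members of $\bigcup_{\alpha\le\delta}\mathcal S_\alpha$. The complement in $L_\delta$ of any compact set contains an arc. For limit $\delta$ this is clear, and for $\delta=\alpha+1$ it holds because $I_\alpha$ is closed in $L_\delta$. Let $C_1\subset C_2\subset\cdots$ be compact sets whose interiors cover $L_\delta$. Apply Lemma~\ref{thm:slow} successively to the operators $(T_1,\ldots,T_j)$, with values in $c_0^j\equiv c_0$. We obtain continuous surjections $z_j:L_\delta\to[0,1]$ with pairwise disjoint compact supports such that
\begin{equation}\label{eq:zj}
\supp z_j\cap C_j=\emptyset,\qquad\Vert T_k(z_j^i)\Vert\le2^{-j}\quad\text{for $i,k\le j$}.
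\end{equation}
The sum $z=\sum_jz_j$ is locally finite, so $z:L_\delta\to[0,1]$ is continuous. Identify $K_{\delta+1}$ with the compact set
\[\big\{(p,z(p)):p\in L_\delta\big\}\cup\big(\{\infty\}\times[0,1]\big)\subset K_\delta\times[0,1]\]
by sending $p\in L_\delta$ to $(p,z(p))$, $(\delta,t)$ to $(\infty,t)$, and $\infty$ to $(\infty,0)$. Since $z$ takes every value in $[0,1]$ outside any given compact set, $L_\delta$ is dense in $K_{\delta+1}$. Thus (1) holds.

To verify (2), let $\bar z\in C(K_{\delta+1})$ be the second coordinate. If $f\in C(K_\delta)$ and $i\ge1$, then $\big(f-f(\infty)\big)\bar z^i$ belongs to $C(K_\delta)$. So $C(K_\delta)$ and the powers $\bar z^i$ span an algebra, which is dense in $C(K_{\delta+1})$ by the Stone--Weierstrass Theorem. Let $(\mu_n)\in\bigcup_{\alpha\le\delta}\mathcal S_\alpha$ give the operator $T_k$. The measures $\mu_n$ live on $K_\delta$ and $\bar z(\infty)=0$. Therefore
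\[\Big(\int\bar z^i\,\dd\mu_n\Big)_n=\sum_jT_k(z_j^i),\]
and by \eqref{eq:zj} the series converges absolutely in $c_0$. This proves (2) and completes the recursion.

The space $K$ is separable, since $L_1$ is dense in it. It is not metrizable, since the open cover of $L_{\omega_1}$ by the sets $L_\delta$, $\delta<\omega_1$, has no countable subcover.

Now let $R_k:C(K)\to Z$, $k\in\omega$, be operators whose ranges span a dense subspace of $Z$. We identify $Z^*$ with a subset of $\mathfrak N$ through the injection $h\mapsto(R_k^*h)_k$. Let $Z_\delta$ be the separable subspace of $Z$ generated by $\bigcup_kR_k[C(K_\delta)]$. Let $Y$ be a subspace of $Z$ and let $T:Y\to c_0$ have norm one. Extend the coordinates of $T$ to functionals $g_n\in B_{Z^*}$, and take $\xi$ with $(g_n)=(g^\xi_n)$. Put
\[B=B_{Z^*}\cap Y^\perp,\qquad S=\{\zeta:m_\zeta\in B\}.\]

There is a closed unbounded set of limit ordinals $\delta>\xi$ such that:
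\begin{itemize}
\item[(3)] all components of the $g_n$ and of the $m_\zeta$, $\zeta<\delta$, live on $K_\delta$;
\item[(4)] the set $\{m_\zeta:\zeta\in S\cap\delta\}$ is dense in $B$ for the topology of pointwise convergence on $Z_\delta$.
\end{itemize}
This is clear for (3). For (4), note that $B$ is separable for the topology of pointwise convergence on $Z_\alpha$, for each $\alpha<\omega_1$. So $\{m_\zeta:\zeta\in S\cap\beta(\alpha)\}$ is dense for this topology, for some $\beta(\alpha)<\omega_1$. Since $B$ is bounded and $\bigcup_{\alpha<\delta}Z_\alpha$ is dense in $Z_\delta$, (4) holds at every limit ordinal $\delta$ closed under the map $\beta$.

By $\diamondsuit$, some such $\delta$ satisfies $S\cap\delta=S_\delta$. Then $F_\delta\subset B$. Let $d$ be a pseudometric on $B_{Z^*}$ inducing pointwise convergence on $Z_\delta$. All weak*-cluster points of $(g_n)$ lie in $B$, so the $d$-distance from $g_n$ to $B$ tends to zero. By (4), there are $h_n\in F_\delta$ with $d(g_n,h_n)\to0$. By compactness, $g_n-h_n\to0$ pointwise on $Z_\delta$. Together with (3), this gives \eqref{eq:task}.

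Consequently, a sequence in $F_\delta$ satisfying \eqref{eq:task} was fixed for this $\xi$ at step $\delta$. Call it $(h'_n)$. By (2), $g_n-h'_n$ tends to zero pointwise on the range of every $R_k$. Since $h'_n\in B$, the functionals $g_n-h'_n$ have norm at most $2$ and agree with $g_n$ on $Y$. They are therefore weak*-null in $Z^*$, and they define an extension $Z\to c_0$ of $T$ of norm at most $2$.
\end{proof}

\end{document}
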